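\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[Fibrations on $K$-torsion manifolds deform]{A short proof that fibrations on $K$-torsion manifolds deform}
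\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang, and Zhao proved that if a semiample line bundle on a $K$-torsion K\"ahler manifold extends to a small deformation, then it has a relatively semiample extension. We give a short proof that treats all such manifolds at once. The obstruction to lifting a section is represented by a harmonic form, and Stokes' theorem shows that this form is divisible by the section. The Beauville--Bogomolov decomposition, $T^1$-lifting, and the invariant cycle theorem are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All spaces in this note are defined over $\bC$. Base spaces of families may be singular and nonreduced.

\medskip

A compact K\"ahler manifold $X$ is \emph{$K$-torsion} if a positive power of its canonical bundle is trivial. Fibrations $f\colon X\to Y$ with projective base are one of the main tools for studying such manifolds, and they correspond to semiample line bundles on $X$. A fibration can be lost under deformation simply because its line bundle is lost, as happens for elliptic K3 surfaces. One would like to know that nothing else can go wrong.

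\medskip

When $H^2(X,\cO_X)=0$, every line bundle deforms. Under this hypothesis, elliptic fibrations were treated by Wilson \cite{Wil94} for threefolds and by Koll\'ar \cite{Kol15} in all dimensions. Arbitrary fibrations were treated by Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang, and Zhao.

\begin{theorem}[{\cite[Theorem 1.1]{BDF26}}]\label{thm:CY}
Let $\pi\colon\cX\to(0\in T)$ be a smooth projective family of $K$-torsion manifolds over an analytic germ, whose central fiber $X$ satisfies $H^2(X,\cO_X)=0$. For every fibration $f\colon X\to Y$ with $Y$ projective, $\pi$ factors into projective morphisms
\[
\cX\xrightarrow{\ \psi\ }\cY\xrightarrow{\ \phi\ }T,
\]
where $\phi$ is a flat deformation of $Y$ and $\psi|_X=f$.
\end{theorem}

Without the vanishing hypothesis, one has to assume that the line bundle deforms. For Lagrangian fibrations of irreducible symplectic manifolds, this suffices by a theorem of Matsushita \cite{Mat16}. The general statement is the main result of \cite{BDF26}.

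\begin{theorem}[{\cite[Theorem 1.2]{BDF26}}]\label{thm:general}
Let $\pi\colon\cX\to(0\in T)$ be a smooth proper family of $K$-torsion K\"ahler manifolds over an analytic germ, with central fiber $X$. Let $\cL$ be a line bundle on $\cX$ such that $L=\cL|_X$ is semiample. Then $L$ extends to a $\pi$-semiample line bundle $\cM$, homologically equivalent to $\cL$. Moreover, $\pi$ factors into proper morphisms
\[
\cX\xrightarrow{\ \psi\ }\cY\xrightarrow{\ \phi\ }T,
\]
where $\phi$ is flat and projective, $\psi_*\cO_\cX=\cO_\cY$, the restriction $\psi|_X$ is the fibration defined by $L$, and $\cM^{\otimes m}\cong\psi^*\cN$ for some $m>0$ and some $\phi$-ample line bundle $\cN$. When $\pi$ and $\cL$ are algebraizable, $\cM$, $\cN$, and the factorization can be chosen algebraic.
\end{theorem}

The proof in \cite{BDF26}, the only one we know of, splits an \'etale cover of the family by the Beauville--Bogomolov theorem \cite{Bea83}. For the strict Calabi--Yau factors it uses $T^1$-lifting, logarithmic Hodge theory, and the global invariant cycle theorem. For the symplectic factors it uses Matsushita's theorems and Kawamata--Viehweg vanishing. Tori require a third argument, and the result is then descended along the cover.

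\medskip

We prove Theorem~\ref{thm:general} without these tools and without separating cases. Suppose that $K_X$ is trivial, and let $s$ be a section of a globally generated power of $L$, with smooth zero divisor $D$. At any order, the obstruction to lifting $s$ is represented by a bundle-valued harmonic form $\omega\wedge v$ of type $(n,1)$, where $n=\dim X$ and $\omega$ is a K\"ahler form. By the Bochner formula, $v/s$ is a closed meromorphic form; let $\beta$ be its residue on $D$. The deformed volume form provides a closed form $\alpha$ on $X$ with $\alpha|_D=\omega\wedge\beta$. Stokes' theorem now gives
\[
0=\int_D\beta\wedge\bar\alpha=\int_D\beta\wedge\bar\beta\wedge\omega,
\]
so $\beta=0$. Hence the obstruction is $s$ times a class in $H^1(X,\cO_X)$, and it disappears when the line bundle is moved in its Picard variety.

\medskip

Both halves of this argument have antecedents. Ran \cite[Theorem 2.1]{Ran92} identified the first-order obstruction to deforming $D$ with the restriction map $H^{n-1,1}(X)\to H^{n-1,1}(D)$, in parallel with Voisin's work on Lagrangian submanifolds \cite{Voi92}. This identification and the use of a general divisor are also the starting point of \cite{BDF26}. Clemens \cite{Cle05} used smooth trivializations to relate higher obstructions to ambient cohomology, and Lemma~\ref{lem:closed} is a variant of this method. The use of the Bochner formula in Lemma~\ref{lem:residue} comes from Enoki's proof of the injectivity theorem \cite{Eno93}; see also \cite{Wu21} for the closedness of $v$, and \cite{CCM23} for residues of harmonic forms. Our contribution is to combine the two halves through the residue computation above.

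\medskip

{\it Structure of the paper}. Section~\ref{sec:2} contains all the proofs. We compute the obstruction in \S\ref{sec:obstruction} and deduce the theorems in \S\ref{sec:proof}.

\section{Deforming semiample line bundles on $K$-torsion manifolds}\label{sec:2}

Manifolds are connected, and a \emph{fibration} is a proper morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$. Representatives of germs are shrunk without mention. Data over a germ are \emph{algebraizable} if they come from algebraic data over a pointed scheme of finite type with that analytic germ. This scheme may be replaced by an \'etale neighborhood of the point. An \emph{Artinian ring} is a finite-dimensional local $\bC$-algebra. A \emph{small extension} is a quotient $A\to B=A/(\eps)$ of Artinian rings with $\eps\neq0$ and $\fm\eps=0$, where $\fm$ is the maximal ideal of $A$.

The theorems of the introduction will follow from an extension statement for sections.

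\begin{theorem}\label{thm:main}
Let $\pi$, $X$, $\cL$, and $L$ be as in Theorem~\ref{thm:general}, and let $m>0$ be such that $L^{\otimes m}$ is globally generated. There is a line bundle $\cM$ on $\cX$ with $\cM|_X\cong L$ such that every section of $L^{\otimes m}$ extends to a section of $\cM^{\otimes m}$. In particular, $\cM$ is $\pi$-semiample. If $\pi$ is algebraizable, then $\cM$ and the extended sections can be chosen algebraic.
\end{theorem}

\begin{remark}
One cannot always take $\cM=\cL$, as the Poincar\'e bundle of an elliptic curve shows \cite[Remark 2.2]{BDF26}. The class $c$ in Proposition~\ref{prop:main} measures the necessary correction.
\end{remark}

\begin{corollary}\label{cor:H2}
Let $X$ be a $K$-torsion K\"ahler manifold with $H^2(X,\cO_X)=0$. Every semiample line bundle on $X$ has a relatively semiample extension to any deformation of $X$ over an analytic germ, in particular to the Kuranishi family.
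\end{corollary}

We will use two standard facts about base change.

\medskip

\noindent\textbf{(A)} \emph{If $X_A$ is a deformation of a compact K\"ahler manifold $X$ over an Artinian ring $A$, then the restrictions $H^j(X_A,\Omega^p_{X_A/A})\to H^j(X,\Omega^p_X)$ are surjective.}

This is Deligne's dimension count \cite[Th\'eor\`eme 5.5]{Del68}. Filtering $A$ by ideals gives $h^j(\Omega^p_{X_A/A})\le h^{p,j}(X)\dim A$, and equality forces surjectivity. Equality holds by the Hodge decomposition, because $\Omega^\bullet_{X_A/A}$ resolves the constant sheaf $A$.

\medskip

\noindent\textbf{(B)} \emph{Let $\cF$ be a line bundle on a smooth proper family over a germ $(0\in S)$, with central fiber $X$. There is a bounded complex $(E^\bullet,d)$ of finite free $\cO_{S,0}$-modules, with $d$ vanishing at $0$, which computes the cohomology of $\cF$ after every finite base change $S'\to S$.}

See \cite[Chapter III, \S4]{BS76}, or \cite[\S5]{Mum70} for the algebraic version; the vanishing of $d$ at $0$ is arranged by splitting off acyclic summands. The fiber of $E^j$ at $0$ is $H^j(X,\cF|_X)$. By Nakayama's lemma, all classes in this group extend over $S'$ if and only if the matrix $d^j$ vanishes on $S'$. In particular, if all sections of $\cF|_X$ extend over $S$, then the direct image of $\cF$ has the free stalk $E^0$.

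\medskip

For a smooth proper family $\cX\to(0\in T)$ with K\"ahler central fiber $X$, apply (B) to $\cO_\cX$. By (A), the matrix $d^1$ vanishes on every Artinian subspace of $T$, so it is zero. Therefore
\begin{equation}\label{eq:H1}
H^1(\cX,\cO_\cX)\longrightarrow H^1(X,\cO_X)\quad\text{is surjective.}
\end{equation}

\subsection{The obstruction to lifting a section}\label{sec:obstruction}

Fix a $K$-torsion K\"ahler manifold $(X,\omega)$ of dimension $n$, a small extension $A\to B=A/(\eps)$, and a deformation $X_A$ of $X$. Let $F_A$ be a line bundle on $X_A$, with restrictions $F_B$ on $X_B$ and $F$ on $X$. The sequence $0\to F\xrightarrow{\eps}F_A\to F_B\to0$ has a connecting map
\[
\delta\colon H^0(X_B,F_B)\longrightarrow H^1(X,F),
\]
whose kernel consists of the sections that lift to $F_A$.

\begin{proposition}\label{prop:main}
Let $\sigma_1,\dots,\sigma_r$ be sections of $F_B$ whose restrictions $s_1,\dots,s_r$ to $X$ are linearly independent and have no common zero. Then there is a class $c\in H^1(X,\cO_X)$ such that $\delta(\sigma_j)=s_j\,c$ for all $j$.
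\end{proposition}

We may assume that $K_X$ is trivial. Indeed, there is a finite \'etale cover $\rho\colon X'\to X$ with $K_{X'}$ trivial, and it extends to $X_A$, which has the same topological space as $X$. If $c'$ works on $X'$, then $\operatorname{Tr}_\rho(c')/\deg\rho$ works on $X$.

So fix a holomorphic volume form $\Omega$ on $X$. By (A), it lifts to a relative $n$-form $\Omega_A$ on $X_A$. Give $F$ the Fubini--Study metric defined by the $s_j$. Its Chern connection $\nabla=\nabla'+\dbar$ has curvature $\sqrt{-1}\,\Theta\geq0$. Call $s\in H^0(X,F)$ \emph{transverse} if $s$ and $\nabla s$ have no common zero. The zero divisor of such a section is smooth, possibly empty or disconnected.

The first lemma describes the obstruction along this divisor.

\begin{lemma}\label{lem:closed}
Let $\sigma\in H^0(X_B,F_B)$ restrict to a transverse section $s$ with zero divisor $D$, and let $w$ be any Dolbeault representative of $\delta(\sigma)$. Then there is a smooth closed complex $n$-form $\alpha$ on $X$ such that
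\[
w\wedge\Omega=\nabla s\wedge\alpha\qquad\text{at every point of }D.
\]
\end{lemma}

\begin{proof}
We first recall the usual $C^\infty$ trivialization of $(X_A,F_A)$. Let $\cD$ be the sheaf of Lie algebras of operators $\nabla_\zeta+g$ on smooth sections of $F$, where $\zeta$ is a smooth $(1,0)$-vector field and $g$ is a smooth function. It also acts on differential forms, by the Lie derivative along $\zeta$. The pair $(X_A,F_A)$ is glued from trivial deformations on an open cover $\{U_i\}$ by a cocycle $\exp(\xi_{ij})$, where the $\xi_{ij}$ are holomorphic sections of $\cD\otimes\fm$. As $\cD$ is fine, induction on the powers of $\fm$ gives smooth $\xi_i$ with $\exp(\xi_{ij})=\exp(-\xi_i)\exp(\xi_j)$.

Through the operators $\exp(\xi_i)$, sections of $F_A$ become smooth sections of $F\otimes_\bC A$, and relative holomorphic forms on $X_A$ become smooth $A$-valued forms on $X$. This identification respects products and $d$, and is the obvious one modulo $\fm$. In particular, since $\Omega_A$ is a relative form of top degree,
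\begin{equation}\label{eq:top}
d\Omega_A=0\qquad\text{and}\qquad dh\wedge\Omega_A=0\quad\text{for all }h\in\cO_{X_A}.
\end{equation}
We may compose the identification with $\exp(\xi)$ for any global section $\xi$ of $\cD\otimes\fm$.

Choose lifts $\tau_i$ of $\sigma$ to $F_A$ over the $U_i$. As $w$ represents $\delta(\sigma)$, there are smooth sections $g_i$ of $F$ over $U_i$ with $\tau_j-\tau_i=\eps(g_j-g_i)$ and $\dbar g_i=w$. The $\tau_i-\eps g_i$ thus glue to a smooth section $\tilde s$ of $F\otimes A$, congruent to $s$ modulo $\fm$.

We can arrange that $\tilde s=s$. By transversality and a partition of unity, every smooth section of $F$ is obtained by applying a global section of $\cD$ to $s$. So if $\tilde s\equiv s$ modulo $\fm^k$, we can write $\tilde s-s=\xi(s)$ with $\xi$ in $\cD\otimes\fm^k$, and then $\exp(-\xi)\tilde s\equiv s$ modulo $\fm^{k+1}$. These changes do not affect $\eps g_i$. After finitely many of them, $\tau_i=s+\eps g_i$.

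Let $e$ be a local holomorphic frame of $F_A$, and apply \eqref{eq:top} to $h=\tau_i/e$. At points of $D$ we have $d(s/e)=(\nabla s)/e$. In the term containing $\eps$, both $e$ and $\Omega_A$ may be reduced modulo $\fm$. Multiplying by $e$, we obtain
\[
\nabla s\wedge\Omega_A+\eps\,w\wedge\Omega=0\qquad\text{at every point of }D.
\]
Choose a $\bC$-linear map $\ell\colon A\to\bC$ with $\ell(\eps)=-1$, and take $\alpha=\ell(\Omega_A)$.
\end{proof}

The second lemma concerns only the central fiber. Recall that every $(n,1)$-form can be written uniquely as $\omega\wedge v$, with $v$ of type $(n-1,0)$.

\begin{lemma}\label{lem:residue}
Let $\omega\wedge v$ be a harmonic $F$-valued $(n,1)$-form, and let $s$ be a transverse section with zero divisor $D$. Suppose that $\omega\wedge v=\nabla s\wedge\alpha$ at every point of $D$, for some smooth closed $n$-form $\alpha$ on $X$. Then $v/s$ is a holomorphic form on $X$.
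\end{lemma}

\begin{proof}
Let $\eta$ be an $(n-1,0)$-form with values in $F^{\otimes k}$. The Hodge star of $\omega\wedge\eta$ is $\eta$ times a constant of modulus one. Hence the Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S1]{Dem12}, applied to $\omega\wedge\eta$, reads
\begin{equation}\label{eq:bochner}
\|\dbar(\omega\wedge\eta)\|^2+\|\nabla'\eta\|^2
=\|\dbar\eta\|^2+k\int_X\langle\sqrt{-1}\,\Theta\wedge\eta,\ \omega\wedge\eta\rangle\,dV,
\end{equation}
where $\|\nabla'\eta\|=\|\dbar^*(\omega\wedge\eta)\|$. The integrand is nonnegative because $\sqrt{-1}\,\Theta\ge0$.

For $\eta=v$ and $k=1$, the left side of \eqref{eq:bochner} is zero. So $\nabla'v=0$, $\dbar v=0$, and the integrand vanishes identically. For $\eta=sv$ and $k=2$, the right side is then zero, so $\nabla'(sv)=0$. It follows that $\nabla v=0$ and $\nabla s\wedge v=0$. Thus $v/s$ is a closed meromorphic form with at most a simple pole along $D$. If $n=1$ it is constant, so assume $n\geq2$.

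Near a point of $D$, write $s=ze$, with $z$ a coordinate and $e$ a holomorphic frame of $F$. Since $dz\wedge v=0$ at points of $D$, we have
\[
\frac vs=\frac{dz}{z}\wedge\tilde\beta+\theta
\]
for holomorphic forms $\tilde\beta$ and $\theta$. The pullbacks of the forms $\tilde\beta$ to $D$ glue to the residue $\beta\in H^0(D,\Omega^{n-2}_D)$. At points of $D$ we have $v=\nabla s\wedge\tilde\beta$, so the hypothesis says that $dz\wedge(\alpha-\omega\wedge\tilde\beta)=0$ there. Therefore $\alpha$ pulls back to $\omega\wedge\beta$ on $D$.

The form $(v/s)\wedge\bar\alpha$ is closed on $X\setminus D$. Stokes' theorem on $\{|s|\geq t\}$ gives
\[
0=\lim_{t\to0}\int_{|s|=t}\frac vs\wedge\bar\alpha
=\pm2\pi\sqrt{-1}\int_D\beta\wedge\bar\alpha
=\pm2\pi\sqrt{-1}\int_D\beta\wedge\bar\beta\wedge\omega.
\]
The last integral is a nonzero constant times $\|\beta\|^2$. Hence $\beta=0$, and $v/s$ has no pole.
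\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $V$ be the span of the $s_j$. For $s=\sum\lambda_js_j$, let $\omega\wedge v_s$ be the harmonic representative of $\delta(\sum\lambda_j\sigma_j)\wedge\Omega\in H^{n,1}(X,F)$. The map $s\mapsto v_s$ is linear. By Bertini's theorem, the transverse sections form a nonempty Zariski open subset of $V$. For each of them, $v_s/s$ is holomorphic by Lemmas~\ref{lem:closed} and~\ref{lem:residue}.

Fix a transverse $s\in V$ and put $\theta=v_s/s$. Let $s'\in V$ be independent of $s$. For all but finitely many $\lambda\in\bC$, the section $s'+\lambda s$ is transverse, and so
\[
v_{s'}-s'\theta=v_{s'+\lambda s}-(s'+\lambda s)\theta
\]
vanishes on its zero divisor. The union of these divisors is dense in $X$. Thus $v_{s'}=s'\theta$, and by linearity this holds for every $s'\in V$. The class $c$ defined by $c\wedge\Omega=[\omega\wedge\theta]\in H^{n,1}(X)$ has the required property.
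\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to absorb the class $c$ into the line bundle and to pass from Artinian rings to the germ $T$. We use the infinitesimal criterion for smoothness \cite[\S3]{Gro61}: a morphism of analytic germs $Z\to T$ is smooth if, for every small extension $A\to B$, each $B$-point of $Z$ lifts over each compatible $A$-point of $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a basis $s_1,\dots,s_r$ of $H^0(X,L^{\otimes m})$. By \eqref{eq:H1}, there are classes $\gamma_1,\dots,\gamma_q\in H^1(\cX,\cO_\cX)$ restricting to a basis of $H^1(X,\cO_X)$. Let $P=T\times(\bC^q,0)$, with coordinates $a_1,\dots,a_q$ on the second factor. On $\cX\times_TP$, consider the line bundle
\[
\cP=\cL\otimes\exp\Bigl(\sum a_k\gamma_k\Bigr),
\]
which restricts to $L$ on the central fiber. Apply (B) to $\cP^{\otimes m}$, and let $Z\subset P$ be the subgerm defined by the entries of $d^0$. A finite morphism $S'\to P$ factors through $Z$ exactly when all the $s_j$ extend over $S'$.

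We claim that $Z\to T$ is smooth. Take a small extension $A\to B=A/(\eps)$, a $B$-point of $Z$, and a compatible $A$-point of $T$. Lift the coordinates $a_k$ arbitrarily to get an $A$-point of $P$, and let $F_A$ be the pullback of $\cP^{\otimes m}$. The $s_j$ extend to sections $\sigma_j$ of $F_B$, and Proposition~\ref{prop:main} gives $\delta(\sigma_j)=s_jc$.

Now replace $a_k$ by $a_k+\eps b_k$ with $b_k\in\bC$. This preserves $F_B$ and multiplies the transition functions of $F_A$ by $1+m\eps\gamma$, where $\gamma$ is a cocycle representing $\sum b_k\gamma_k|_X$. Hence it changes $\delta(\sigma_j)$ by $\pm ms_j[\gamma]$, with a sign independent of $j$. A suitable choice of the $b_k$ cancels $c$. All the $\sigma_j$ then lift, so the new $A$-point lies in $Z$. This proves the claim.

Being smooth, $Z\to T$ has a section. Let $\cM$ be the pullback of $\cP$ along it. Then $\cM|_X\cong L$, and the $s_j$ extend to sections of $\cM^{\otimes m}$. Their common zero locus is closed and disjoint from $X$, so it is empty after shrinking $T$.

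Suppose finally that $\pi$ is algebraic. By GAGA and Grothendieck's existence theorem, $\cM$ and the $r$ extended sections induce a line bundle and $r$ sections of its $m$-th power on $\cX\times_T\operatorname{Spec}\widehat\cO_{T,0}$. Isomorphism classes of such data form a functor locally of finite presentation. For any such functor, Artin's approximation theorem \cite[Theorem 1.12]{Art69} replaces an element over $\widehat\cO_{T,0}$ by one over an \'etale neighborhood of $0$ with the same value at $0$. This gives algebraic data with the same restriction to $X$, as required.
\end{proof}

We can now deduce the remaining statements.

\begin{proof}[Proof of Corollary~\ref{cor:H2}]
Let $\pi\colon\cX\to(0\in T)$ be the deformation and $L$ the line bundle. By (B), we have $(R^2\pi_*\cO_\cX)_0=0$. The exponential sequence therefore gives a line bundle on $\cX$ whose restriction to $X$ has first Chern class $c_1(L)\in H^2(X,\bZ)$. This restriction differs from $L$ by the exponential of a class in $H^1(X,\cO_X)$, which extends by \eqref{eq:H1}. So $L$ extends to $\cX$, and Theorem~\ref{thm:main} applies.
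\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $f\colon X\to Y$ be the fibration defined by $L$. Choose $m$ such that $L^{\otimes m}$ is the pullback of a very ample line bundle on $Y$ and the ring $R=\bigoplus_{k\ge0}H^0(X,L^{\otimes mk})$ is generated in degree one. Take $\cM$ from Theorem~\ref{thm:main}. It agrees with $\cL$ on $X$ and $R^2\pi_*\bZ$ is locally constant, so the two bundles are homologically equivalent.

Every element of $R$ extends to $\cX$, being a polynomial in elements of degree one. By (B), the graded $\cO_{T,0}$-algebra
\[
\cR=\bigoplus_{k\geq0}(\pi_*\cM^{\otimes mk})_0
\]
is free in each degree and has fiber $R$ at $0$. By Nakayama's lemma, it is generated by the extensions of a basis $s_1,\dots,s_r$ of $R_1$. Finitely many homogeneous relations generate all the relations among these extensions, and they define a subspace $\cY\subset\bP^{r-1}\times T$. The projection $\phi\colon\cY\to T$ has central fiber $\operatorname{Proj}R=Y$. It is flat along that fiber because $\cR$ is flat, hence flat after shrinking $T$.

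The extended sections define $\psi\colon\cX\to\cY$ with $\psi|_X=f$ and $\psi^*\cN\cong\cM^{\otimes m}$, where $\cN=\cO_\cY(1)$. For $k\gg0$, the map $\cO_\cY\to\psi_*\cO_\cX$ induces the identity of $\cR_k$ after twisting by $\cN^{\otimes k}$ and taking the stalk of $\phi_*$ at $0$. It is therefore an isomorphism. If $\pi$ is algebraizable, we take $\cM$ and its sections algebraic, and the whole construction is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Let $L$ be the pullback by $f$ of an ample line bundle on $Y$. It extends to $\cX$ by Corollary~\ref{cor:H2}, so Theorem~\ref{thm:general} gives the factorization. The morphism $\psi$ is projective because $\pi$ is.
\end{proof}

\end{document}
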